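\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\WCart}{\mathrm{WCart}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}[1]{K_{#1}(\bZ[x,y]/(xy),(x,y))}

\title{On the group structure of the algebraic $K$-theory of the coordinate axes over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the cyclic summands of $\KK{2i+1}$, for every $i$ and at every prime. In particular we prove the conjectures of Angeltveit and Gerhardt in degrees $9$ and $13$. The same argument determines the groups $\TR^s_*(\bZ;p)$.
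\end{abstract}

\section{Introduction}

The coordinate axes are one of the oldest test cases for the $K$-theory of singular rings. Dennis and Krusemeyer \cite{DK} found the relative group $\KK{2}$, and Geller, Reid and Weibel \cite{GRW} found the ranks in all degrees. Angeltveit and Gerhardt \cite{AG} proved that the even groups are infinite cyclic and that the group in degree $2i+1$ has order $(i!)^2$. They left the structure of the odd groups open, apart from calculations for $i=0,1,2,3,5$ and conjectures for $i=4,6$. We determine it for all $i$. Throughout, $N_k=1+p+\dots+p^{k-1}$.

\begin{theorem}\label{thm:main}
Let $i\geq0$ and $w=i+1$. Then
\[ \KK{2i+1}\cong\bigoplus_p\ \bigoplus_{1\leq d\leq i,\ p\nmid d}H(p,d), \]
where $p$ runs over the primes and $H(p,d)$ is the following group. Define $s$ by $p^{s-1}d\leq i<p^sd$, and put
\[ v=v_p(w),\qquad v_j=v_p(w-p^{s-1-j}d),\qquad e=s-1-v. \]
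\begin{enumerate}
\item If $e\leq0$, then $H(p,d)=\bigoplus_{j=0}^{s-1}\bZ/p^{f_j}$ with
\[ f_j=s-1-j+v_j+\kappa_{j+1}-\kappa_{j+2}. \]
Here $\kappa_k=1$ if $2\leq k\leq s$ and $w\equiv kp^{s-1}d \pmod{p^s}$, and $\kappa_k=0$ otherwise.
\item If $e\geq1$, then $H(p,d)=\bigoplus_{j=1}^{s-1}\bZ/p^{f_j}$ with
\[ f_j=\begin{cases}s-j+v_j+1&\text{for }j\leq v,\\ s-j+v_j&\text{for }j>v,\end{cases} \]
subject to the corrections below when $e>v$. Let $a$ be the distance from $wN_e$ to the nearest multiple of $p^e$. To \emph{shift from $j$} means to replace $(f_j,f_e)$ by $(f_j-1,f_e+1)$ if $f_j\leq f_e$, and to do nothing otherwise.
\begin{enumerate}
\item If $p$ is odd and $a<N_e$, shift from the largest $t$ such that $a\leq N_e-N_t$.
\item If $p=2$, $v=0$ and $e\geq2$, shift from $e-1$. If $a>1$, then shift also from $t=\lfloor\log_2a\rfloor$.
\item If $p=2$ and $v\geq1$, subtract $1$ from $f_v$, subtract $1$ from $f_{e-1}$, and add $2$ to $f_e$.
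\end{enumerate}
\end{enumerate}
\end{theorem}

The groups $H(p,d)$ are equivariant homotopy groups of $\THH(\bZ)$. Angeltveit, Gerhardt and Hesselholt \cite{AGH} computed the orders of such groups. They raised the problem of finding their structure even in integer degrees, where partial results are in \cite[Theorem 18]{He09}. The even groups and the torsion prime to $p$ are known from \cite{AGH}, so the next theorem solves that problem. We call the positive integers $f_j$ the \emph{exponents} of the group $\bigoplus_j\bZ/p^{f_j}$.

\begin{theorem}\label{thm:TR}
Let $s,w\geq1$ and $v=v_p(w)$. The $p$-primary part of $\TR^s_{2w-1}(\bZ;p)$ has the following exponents.
\begin{enumerate}
\item If $s\leq v+1$, they are $v+2,\dots,v+s$, together with $v+1-s$ if this is positive.
\item If $s\geq v+2$, they are $v+1,\dots,v+s$ with $s$ omitted. When $p=2$ and $v\geq1$, the two entries $v+1$ and $s+1$ are to be replaced by $v+2$ and $s$.
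\end{enumerate}
\end{theorem}

In characteristic $p$ the $K$-theory of coordinate axes was computed by Hesselholt \cite{He07} and Speirs \cite{Sp}. Over $\bZ$, the number of summands of the relevant TR-groups is due to Tsalidis and to Angeltveit and Gerhardt; see \cite{AG2} and \cite[Theorem 2.3]{AGH}. Riggenbach \cite{Ri} expressed the $K$-theory of truncated polynomial algebras through prismatic cohomology, and extended the order formula of \cite{AGH} to discrete valuation rings. These results leave the extension problems over $\bZ$ unsolved.

Our starting point is the prismatic description in \cite{Ri} and \cite{Su}. It lets us write each TR-group as the cokernel of one operator on a lattice in a product of cyclotomic fields. Descriptions of prismatic cohomology by such an operator go back, for odd $p$, to Bhatt and Lurie \cite[\S3.8]{BL}; see also \cite{GLQ,Liu}. We obtain the description we need at all primes, using the known order of the group. We then add one field at a time and follow the elementary divisors. The tools for this are Sen's basis \cite{Sen} and Tate's estimates for normalized traces \cite{Ta}.

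Section \ref{s:TR} recalls the reduction to TR-groups, and Section \ref{s:lattice} passes to lattices. Section \ref{s:step} describes the effect of adding one field, and Section \ref{s:proof} proves both theorems. In Section \ref{s:low} we list the groups in low degrees. This confirms the conjectures of \cite{AG} and corrects the $3$-primary part of $K_{11}$ given there.

\section{From $K$-theory to TR-theory}\label{s:TR}

Let $\bC(n)$ be the character $z\mapsto z^n$ of $S^1$, let $\lambda_m=\bC(1)\oplus\dots\oplus\bC(m)$, and write
\[ \TR^s_{n-\lambda}(\bZ;p)=[S^n\wedge S^1/C_{p^{s-1}+},\THH(\bZ)\wedge S^\lambda]_{S^1}. \]
We need three known results. First, the group $\KK{2i+1}$ is finite, and
\begin{equation}\label{eq:K}
\KK{2i+1}\otimes\bZ_p\cong\bigoplus_{1\leq d\leq i,\ p\nmid d}\TR^s_{2i+1-\lambda_{p^{s-1}d}}(\bZ;p)\otimes\bZ_p,
\end{equation}
with $s$ depending on $d$ as in Theorem \ref{thm:main}. This is deduced in \cite[\S\S2--3]{AG} from \cite{GH} and \cite[Theorem B]{He07}. Second, for $w>m\geq0$ we have, by \cite[Theorem B]{AGH},
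\begin{equation}\label{eq:order}
|\TR^s_{2w-1-\lambda_m}(\bZ;p)|=\prod_{0\leq j<s}p^j\bigl(w-\lfloor m/p^j\rfloor\bigr).
\end{equation}
Third, in the same range the map $\hat\Gamma_s$ is an isomorphism
\begin{equation}\label{eq:Tate}
\TR^s_{2w-1-\lambda_m}(\bZ;p)\otimes\bZ_p\cong\pi_{2w-1}\bigl(\THH(\bZ)\wedge S^{\lambda_{pm}}\bigr)^{tC_{p^s}}.
\end{equation}
This is Tsalidis' theorem \cite{Ts} in the form of \cite[Addendum 9.1]{HM}; see \cite[\S4]{AG}.

By \eqref{eq:K}, Theorem \ref{thm:main} is a consequence of the following statement.

\begin{proposition}\label{prop:main}
In the notation of Theorem \ref{thm:main},
\[ \TR^s_{2i+1-\lambda_{p^{s-1}d}}(\bZ;p)\otimes\bZ_p\cong H(p,d). \]
\end{proposition}

\section{From TR-theory to lattices}\label{s:lattice}

Fix $p$. Put $\eps=1$ if $p$ is odd and $\eps=2$ if $p=2$, and let $\chi=1+p^\eps$. Let $A\subset\bZ_p[[q-1]]$ be the subring fixed by the substitutions $q\mapsto q^\zeta$, for $\zeta$ a root of unity in $\bZ_p$. Then $A=\bZ_p[[u]]$, where we define $u$ and $J$ by
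\begin{align*}
u&=1+\textstyle\sum_{\zeta^{p-1}=1}q^\zeta,& J&=u-p&&(p\text{ odd}),\\
u&=q+q^{-1},& J&=u^2-4&&(p=2).
\end{align*}
The formulas $\varphi(q)=q^p$ and $\gamma(q)=q^\chi$ define commuting endomorphisms of $A$, and the ideal $(J)$ is $\varphi$-stable. Put
\[ \Phi_j=\varphi^j(u),\qquad I_k=\Phi_0\cdots\Phi_{k-1},\qquad R_k=A/I_k. \]
We have $\Phi_j\equiv u^{p^j}\pmod p$, so $R_k/p=\bF_p[u]/u^{N_k}$.

The zeros of $\Phi_j$ are simple, and they are the values of $u$ at the roots of unity of order $p^{j+\eps}$. At these zeros $\Phi_l$ equals $\pm p$ for $l>j$, and it equals $p$ if $p$ is odd. The quotient $O_j=A/\Phi_j$ is the ring of integers in the layer $K_j$ of degree $p^j$ of the cyclotomic $\bZ_p$-extension of $\bQ_p$. The Galois group of $K_j$ is generated by $\gamma$, and $u$ is a uniformizer if $j\geq1$. We write $\ord$ for the normalized valuation of $K_j$, and also for that of $\bF_p((u))$.

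The function $\gamma(u)/u$ takes the value $\chi$ at $u=0$. If $v_p(\mu)=j$, then
\begin{equation}\label{eq:fix}
\gamma^\mu(u)-u=\text{unit}\cdot JI_{j+1}.
\end{equation}
Indeed, the left side vanishes at the zeros of $JI_{j+1}$, and after division by $u$ both sides have valuation $j+\eps$ at $u=0$.

Let $w_0,w_1,\dots$ be integers, which we call \emph{weights}. Put
\[ n_k=\sum_{j<k}w_jp^j,\qquad \omega=\prod_{j<k}\Phi_j^{w_j},\qquad M_k=\omega A/\omega I_kA. \]
By \eqref{eq:fix} we have $\gamma(\omega)/\omega\in1+JA$, so $T=\gamma-1$ maps $M_k$ to $JM_k$. The vector space $W_k=M_k[1/p]$ is the sum of the spaces $K_j\omega$ for $j<k$. The $j$th summand has the generator $\omega_j=\prod_{l<j}\Phi_l^{-w_l}\cdot\omega$, and
\[ \gamma(x\omega_j)=\chi^{w_j}\gamma(x)\omega_j\qquad(x\in K_j). \]
This summand does not depend on $k$, so we regard $W_k$ as a summand of $W_{k+1}$.

Now suppose that the weights are nonzero, and put $v_j=v_p(w_j)$. Then $T$ is invertible on $W_k$, and we define
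\[ G_k=JM_k/TM_k\cong T^{-1}(JM_k)/M_k. \]
We use both descriptions. On the $j$th summand the determinant of $T$ is $\pm(\chi^{w_jp^j}-1)$, and that of $J$ has valuation $\eps$. Hence
\begin{equation}\label{eq:length}
v_p(|G_k|)=\sum_{j<k}(j+v_j).
\end{equation}

\begin{theorem}\label{thm:model}
Let $w>m\geq0$ and $w_j=w-\lfloor m/p^j\rfloor$. Then
\[ \TR^s_{2w-1-\lambda_m}(\bZ;p)\otimes\bZ_p\cong G_s. \]
\end{theorem}

\begin{proof}
We use the Cartier--Witt stack $\WCart$ of \cite{BL}, whose perfect complexes are the crystals of perfect complexes on bounded prisms. Let $\mathcal I$ be the ideal of the Hodge--Tate divisor and let $\mathcal I_s=\bigotimes_{j<s}\varphi^{j*}\mathcal I$. For any integer $w$ put
\[ \mathcal L_w=\mathcal O\{w\}\otimes\bigotimes_{j\geq0}(\varphi^{j*}\mathcal I)^{-\lfloor m/p^j\rfloor},\qquad \mathcal E_w=\mathcal L_w/\mathcal I_s\mathcal L_w. \]
We first identify the TR-group with $H^1(\WCart,\mathcal E_w)$.

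Let $F(S)=(\THH(S;\bZ_p)\wedge S^{\lambda_{pm}})^{tC_{p^s}}$. If $S$ is quasiregular semiperfectoid, then $\TP(S;\bZ_p)$ is even, and its $\pi_{2w}$ is the Nygaard completed prism $\widehat\Delta_S\{w\}$ \cite{BMS,BS}. Smashing with $S^{\bC(n)}$ tensors these groups with $\mathcal I_{v_p(n)}^{-1}$, by means of the Euler class \cite[\S1.1]{Su}. Passing from $S^1$ to $C_{p^s}$ reduces them modulo $\mathcal I_s$ \cite[Lemma 3.1]{Ri}. Thus $F(S)$ is even, and $\pi_{2w}F(S)=\mathcal E_w(\widehat\Delta_S)$ naturally in $S$.

Let $S^\bullet$ be the completed \v Cech nerve of a quasisyntomic cover of $\bZ_p$ by such a ring. By descent \cite[\S3]{BMS}, $F(\bZ_p)$ has a complete exhaustive filtration with graded pieces $\operatorname{Tot}\mathcal E_w(\widehat\Delta_{S^\bullet})[2w]$. Consider the natural map
\[ R\Gamma(\WCart,\mathcal E)\to\operatorname{Tot}\mathcal E(\widehat\Delta_{S^\bullet}). \]
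For $\mathcal E=(\mathcal O/\mathcal I)\{b\}$ it is an equivalence, by quasisyntomic descent and the Nygaard completeness of the prismatic cohomology of $\bZ_p$ \cite[\S4.4 and Proposition 5.8.2]{BL}. In that case the source is the complex $b\colon\bZ_p\to\bZ_p$ in degrees $0$ and $1$ \cite[\S3.5]{BL}. Modulo $p$ we have $\varphi^{j*}\mathcal I=\mathcal I^{p^j}$, so $\mathcal E_w/p$ is a finite extension of sheaves $(\mathcal O/\mathcal I)\{b\}/p$. The map is therefore an equivalence for $\mathcal E_w$, and its source lies in degrees $0$ and $1$. By \eqref{eq:Tate}, the TR-group is $H^1(\WCart,\mathcal E_w)$.

The pair $(A,(u))$ is a transversal prism, so it covers $\WCart$ faithfully flatly \cite[\S3.2]{BL}, and $\gamma$ is an automorphism of it. There is a natural isomorphism $A\{1\}/I_s\cong(I_s)/(I_s)^2$ \cite[\S2.2]{BL}, and $\gamma(\Phi_j)/\Phi_j=1$ in $R_s$ for $j\geq s$. Hence $\mathcal E_w(A)\cong M_s$, compatibly with $\gamma$. As $T$ is injective on $M_s$, we have $H^0(\mathcal E_w)=0$. So for large $N$ we obtain an injection
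\[ H^1(\mathcal E_w)\cong H^0(\mathcal E_w/p^N)\to M_s/p^N. \]

Let $y\in M_s$ represent an element of the image. The ring $A'=A\times_{A/J}A$ is a prism with ideal $(u,u)$, and $\mathcal E_w(A')=M_s\times_{M_s/J}M_s$. (A similar ring is used in \cite[\S3.1]{Liu}.) Both $(1,1)$ and $(1,\gamma)$ are maps of prisms $A\to A'$. Since $y$ comes from a global section, $(y,\gamma y)-(y,y)$ lies in $p^N\mathcal E_w(A')$. This says that $Ty\in p^NJM_s$. Thus $y\mapsto y/p^N$ defines an injection $H^1(\mathcal E_w)\to G_s$. The two groups have the same order, by \eqref{eq:order} and \eqref{eq:length}.
\end{proof}

\section{Comparison of consecutive levels}\label{s:step}

The \emph{rank} of a finite abelian $p$-group $G$ is the number of its exponents. The \emph{height} of a nonzero element is the largest $h$ for which it lies in $p^hG$. To \emph{raise} an exponent is to add $1$ to it. An asterisk indicates the objects attached to the weights $-w_j$.

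\begin{lemma}\label{lem:dual}
The $\gamma$-invariant pairing $\langle x,y\rangle=p^{-(k-1+\eps)}\operatorname{Tr}(xy)$ on $W_k\times W_k^*$ makes $JM_k$ dual to $M_k^*$, and $M_k$ dual to $JM_k^*$. Hence $G_k^*$ is the Pontryagin dual of $G_k$.
\end{lemma}

\begin{proof}
Differentiate \eqref{eq:fix} with $\mu=p^{k-1}$. At each zero of $I_k$ the derivative of $\gamma^\mu(u)$ is $\chi^\mu$, so
\begin{equation}\label{eq:diff}
J\cdot dI_k/du=\text{unit}\cdot p^{k-1+\eps}\quad\text{in }R_k.
\end{equation}
The trace dual of $R_k$ is $(dI_k/du)^{-1}R_k$, which gives the first claim. It follows that the dual of $TM_k$ is $T^{-1}(JM_k^*)$, which gives the second.
\end{proof}

Modulo $p$ the pairing has the form
\begin{equation}\label{eq:tau}
\langle Jf\omega,f^*\omega^{-1}\rangle=\tau(ff^*),\qquad\text{where }\tau\colon R_k/p\to\bF_p\text{ and }\tau(u^{N_k-1})\neq0.
\end{equation}

In $R_k$ we have $\Phi_k=ph_k$ for a $\gamma$-invariant unit $h_k$, with $h_k=1$ if $p$ is odd. Indeed, $\Phi_k$ vanishes in $R_k/p$ and equals $\pm p$ in every $O_j$ with $j<k$. Therefore $M_{k+1}\cap W_k=\Phi_kM_{k+1}=pM_k$, and multiplication by $p$ on $W_k$ induces an injection
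\[ V\colon G_k\to G_{k+1}. \]

We next reduce modulo $p$. With $n=n_k$, the map $T\colon M_k/p\to JM_k/pJM_k$ is
\begin{equation}\label{eq:window}
\gamma-1\colon\ u^n\bF_p[[u]]/u^{n+N_k}\longrightarrow u^{n+\eps}\bF_p[[u]]/u^{n+\eps+N_k}.
\end{equation}
Its kernel is identified with $G_k[p]$ by $y\mapsto y/p$. An element of the source of order $n+N_k-r$ is said to have \emph{depth} $r$. The map $V$ preserves depth.

Following Sen \cite{Sen}, put $x_\mu=\prod_{0\leq l<\mu}\gamma^l(u)$ and $x_{-\mu}=x_\mu^{-1}$ for $\mu\geq0$. Then $\gamma(x_\mu)/x_\mu=\gamma^\mu(u)/u$ for $\mu\geq0$. By \eqref{eq:fix}, in $\bF_p((u))$ we have
\[ \ord Tx_\mu=\mu+\iota(\mu),\qquad\text{where }\iota(\mu)=\eps-1+N_{v_p(\mu)+1}\text{ and }\iota(0)=\infty. \]
The numbers $\mu+\iota(\mu)$ are distinct. For if $v_p(\mu)<v_p(\mu')$, then $\iota(\mu')-\iota(\mu)$ has larger valuation than $\mu-\mu'$. Consequently
\begin{equation}\label{eq:sen}
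\ord Tf\leq\ord f+\iota(\ord f)\qquad\text{for }f\in\bF_p((u)).
\end{equation}
The next lemma recovers the known number of summands.

\begin{lemma}\label{lem:rank}
The kernel of \eqref{eq:window} has dimension $k$ if $p^k\mid n_k$, and $k-1$ otherwise. It contains an element of depth $N_k$ only in the first case. The subgroup $V(G_k[p])$ consists of the elements of $G_{k+1}[p]$ of depth at most $N_k$.
\end{lemma}

\begin{proof}
The kernel has a basis consisting of the $x_\mu$, where $\mu=n_k+N_k-r$ with $1\leq r\leq N_k$ and $r<N_{v_p(\mu)+1}$. For $r\leq N_k$, this condition does not change when $k$ is replaced by $k+1$. Among the $p^k$ values $N_k<r\leq N_{k+1}$, it can hold only for the one with $p^k\mid\mu$. It holds for that one unless $v_p(n_{k+1})=k$. The lemma follows by induction.
\end{proof}

For the rest of this section, fix $k\geq1$ and write $n=n_k$, $N=N_k$, $M=M_{k+1}$, $G'=G_k$ and $G=G_{k+1}$. Decompose
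\[ W_{k+1}=W_k\oplus\bQ_p\omega_k\oplus X, \]
where $X$ consists of the $x\omega_k$ with $x\in K_k$ of trace zero. Let $\pi_X$ be the projection to $X$.

\begin{lemma}\label{lem:X}
If $Ty\in JM$, then $p^2\pi_X(y)\in M$.
\end{lemma}

\begin{proof}
Identify $K_k\omega_k$ with $K_k$. The lattice $M$ projects onto $u^nO_k$, and it meets $K_k$ in $u^{n+N}O_k$. By \eqref{eq:diff}, the different of $K_k$ has order $(k+\eps)p^k-\eps-N$. It follows that $p^{-k}\operatorname{Tr}$, and hence $\pi_X$, lowers orders by at most $\ell=(2-\eps)N$.

Write $x\in X$ as $\pi_X(x')$, where $x'$ is a $\bQ_p$-linear combination of the $x_\mu$ with $0<\mu<p^k$. By \eqref{eq:fix}, the elements $\gamma x_\mu-x_\mu$ have the orders $\mu+\iota(\mu)$ in $K_k$, and these are distinct modulo $p^k$. Thus
\[ \ord(\gamma x-x)\leq\ord x'+N+\eps-1\leq\ord x+\ell+N+\eps-1. \]
Since $\ell+N+\eps-1<\eps p^k\leq\ord(\chi^{w_k}-1)$, the same bound holds for $Tx=\chi^{w_k}\gamma x-x$. Taking $x=\pi_X(y)$, we have $\ord Tx\geq n+\eps-\ell$, and so $\ord x\geq n+1-2\ell-N$. Finally, $2p^k\geq2\ell+2N$.
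\end{proof}

Define $r,r^*\in[1,p^k]$ by $r\equiv N+n$ and $r^*\equiv N-n\pmod{p^k}$. The group $M\cap\bQ_p\omega_k$ is generated by
\[ E=p^l\omega_k,\qquad\text{where }lp^k=n+N+p^k-r. \]
We can write $E=I_kh\omega$ with $h\in O_k$ of order $p^k-r$, so $E$ has depth $r$ modulo $p$.

If $r\leq N$, then $p^{\eps-1}h\in JO_k$, and so $TE\in pJM$. By Lemma \ref{lem:rank}, the class of $E/p$ is then $Vz$ for a unique $z\in G'[p]$, of depth $r$. If $r>N$ we put $z=0$. In the same way we get $E^*$ and $z^*\in G'^*[p]=\operatorname{Hom}(G',\bZ/p)$.

We have $\langle E,E^*\rangle=p^\delta$ with $\delta=2-\eps+(2N-r-r^*)/p^k$. Put $b=v_k+\eps+\delta$, and let $a$ be the distance from $n$ to $p^k\bZ$. The definitions give the following possibilities, up to exchanging $r$ and $r^*$.
\[
\begin{array}{l|l|l|l}
\text{case}&\text{nonzero}&\text{depths}&b\\ \hline
a=0&z,\ z^*&r=r^*=N&v_k+2\\
p\text{ odd},\ 0<a<N&z&r=N-a&v_k+2\\
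p\text{ odd},\ a\geq N&\text{neither}&&v_k+1\\
p=2,\ a=1,\ k=1&\text{neither}&&v_k+1\\
p=2,\ a=1,\ k\geq2&z&r=2^k-2&v_k+2\\
p=2,\ a>1&z,\ z^*&r=a-1,\ r+r^*=N-1&v_k+3
\end{array}
\]
Let $Y$ be the group of pairs $(x,\alpha)\in G'\times\bZ_p$, subject to $\alpha\equiv z^*(x)\pmod p$ if $z^*\neq0$. Let $Z$ be the group $G'\oplus\bQ_p/\bZ_p$, divided by the relation $(z,0)=(0,1/p)$ if $z\neq0$.

\begin{proposition}\label{prop:step}
The map $(x,\beta)\mapsto Vx+\beta E$ embeds $Z$ in $W_{k+1}/M$. There is a unit $\eta\in\bZ_p$ such that, for every $m\geq2$, the subgroup $p^mG$ is the image of
\[ Y\to Z,\qquad(x,\alpha)\mapsto(p^{m-1}x,\ \eta\alpha p^{m-b}). \]
\end{proposition}

\begin{proof}
Let $M^\circ=M\cap(W_k\oplus\bQ_pE)$. If $y+\beta E\in M^\circ$ with $y\in W_k$, then $y\in M_k$. Hence $py\in M$ and $p\beta\in\bZ_p$. We can have $\beta\notin\bZ_p$ exactly when $E\in\Phi_kM+pM$, that is, when $r\leq N$. So $M^\circ$ is generated by $pM_k$ and $E$, together with $p\tilde z-E/p$ if $z\neq0$, where $\tilde z\in W_k$ represents $z$. This proves the first claim.

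The projection of $JM$ along $X$ is the lattice dual to $M^{*\circ}$. On $W_k$, the pairing of level $k+1$ is $p^{-1}$ times that of level $k$. So this projection consists of the elements $g+\alpha p^{-\delta}E$ with $g\in JM_k$ and $([g],\alpha)\in Y$. Now apply $p^mT^{-1}$. The operator $T$ multiplies $E$ by $\chi^{w_k}-1$, which has valuation $v_k+\eps$. By Lemma \ref{lem:X}, the component in $X$ can be discarded modulo $M$.
\end{proof}

\begin{corollary}\label{cor:raise}
If $c\geq v_k+\eps$, then $p^{c+1}G=V(p^cG')$. In particular:
\begin{enumerate}
\item An element $x$ lies in $p^cG'$ if and only if $Vx$ lies in $p^{c+1}G$.
\item The exponents of $G$ larger than $c+1$ are obtained by raising the exponents of $G'$ larger than $c$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $m=c+1$, and note that $m\geq b$.
\end{proof}

In the situation of (2), call the other exponents of $G'$ \emph{small} and the other exponents of $G$ \emph{new}. Suppose that $G'$ has rank $\rho$ and has $\ell$ small exponents, with sum $\sigma$. By Lemma \ref{lem:rank} and \eqref{eq:length},
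\begin{equation}\label{eq:count}
\text{there are $\ell+1$ new exponents, at most $c+1$, with sum }\sigma+\ell+v_k+k-\rho.
\end{equation}
Here one of them is counted as $0$ if $v_p(n_{k+1})=k$.

\begin{corollary}\label{cor:cases}
In each of the following cases, the exponents of $G'$ that are not mentioned are raised in passing to $G$.
\begin{enumerate}
\item If $z=z^*=0$, the exponent $b$ is added.
\item If $z^*=0$ and $z$ has height $f-1$, one exponent $f$ is replaced by $\min(f,b-1)$ and $\max(f+1,b)$.
\item Suppose that all exponents of $G'$ are at least $f$, that $z=p^{f-1}x\neq0$ with $z^*(x)\neq0$, and that $f\leq b-2$. Suppose also that $f=1$ if and only if $v_p(n_{k+1})=k$. Then one exponent $f$ is replaced by $f-1$ and $b$.
\item Suppose that $p=2$ and $a>1$, that $z^*$ has height $0$, and that $z$ has height $f-1\geq1$. Then one exponent $1$ is kept, and one exponent $f$ is replaced by $\min(f,b-1)$ and $\max(f+1,b)$.
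\end{enumerate}
\end{corollary}

\begin{proof}
Embed $G'$ in $D=(\bQ_p/\bZ_p)^\rho$, where $\rho$ is its rank, and enlarge $Z$ by using $D$ in place of $G'$. Let $G^\circ$ be the subgroup of elements $(x,\eta\alpha p^{-b})$ with $(px,\alpha)\in Y$. Then $p^2G^\circ\cong p^2G$ by Proposition \ref{prop:step}. We show that $G^\circ$ has the stated exponents. By the table, Lemma \ref{lem:rank} and \eqref{eq:length}, it then has the same rank and order as $G$. This suffices, since a finite abelian $p$-group $G$ is determined by $p^2G$, its rank and its order.

Case (1) is immediate. In case (2), write $z=p^{f-1}x$, where $x$ generates a summand of $G'$. The exponents of a complement are raised. The rest of $G^\circ$ has generators $x/p$ and $g$, with relations $p^bg=0$ and $p^f(x/p)=p^{b-1}g$.

In case (3), write $z^*=p^{f-1}x^*$. Then $G'=\langle x\rangle\oplus\ker x^*$, and $z^*$ vanishes on the second summand, whose exponents are raised. The rest of $G^\circ$ is generated by $g_1=(x/p,\eta'p^{-b})$ and $g_2=(0,p^{1-b})$, for a unit $\eta'$. The relations are
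\[ p^{b-1}g_2=0,\qquad p^fg_1=(p^{b-2}+\eta'p^{f-1})g_2. \]
The last coefficient has valuation $f-1$, so the exponents are $f-1$ and $b$.

In case (4) we have $G'=\langle x_0\rangle\oplus\ker z^*$, with $x_0$ of order $2$, and $z$ has height $f-1$ in $\ker z^*$. The element $(x_0,0)$ splits off from $G^\circ$. The rest is computed as in case (2), with $\ker z^*$ in place of $G'$ and $g=(x_0/2,\eta2^{-b})$.
\end{proof}

\section{Calculation of TR-groups}\label{s:proof}

Corollary \ref{cor:raise} controls the large exponents. The following three lemmas control the smallest ones.

\begin{lemma}\label{lem:divisible}
Let $m\geq1$. Suppose that $p^m\mid w_j$ for all $j<k$ and that $p^{m+k-1}\mid n_k$. Then $G_k$ has $k$ exponents, all at least $m$. If $p^{m+k}\mid n_k$, none of them equals $m$. Otherwise exactly one equals $m$, and the elements of $G_k[p]$ of depth $N_k$ have height $m-1$.
\end{lemma}

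\begin{proof}
Let $n'=n_k/p^m$. Choose a generator $\omega'$ of $\prod_j\Phi_j^{w_j/p^m}A$ that reduces to $x_{n'}$, and write $\gamma(\omega')/\omega'=1+Jh$. Then $h$ has order $\iota(n')-\eps$ modulo $p$. So in $R_k/p$ it is a multiple of $u^{N_k-1}$, and it is nonzero exactly when $p^k\nmid n'$.

Let $\mathfrak m$ be the maximal ideal of $R_k$. Then $\mathfrak mh\subset pR_k$ and $Jh\in p\mathfrak m^{\eps-1}$. The binomial theorem gives
\[ (1+Jh)^{p^m}\equiv1+p^mJh\pmod{p^{m+1}JR_k}. \]
Use $(\omega')^{p^m}$ to identify $M_k$ with $R_k$. Then $J^{-1}T\equiv\nabla+p^mh\gamma\pmod{p^{m+1}}$, where $\nabla=J^{-1}(\gamma-1)$ is the operator for the weights $0$.

The kernel of $\nabla$ has rank $k$, and by Lemma \ref{lem:rank} its kernel modulo $p$ has dimension $k$. So its cokernel is free of rank $k$. It follows that $G_k$ is the cokernel of $p^mB$, for a map $B\colon\ker\nabla\to\operatorname{coker}\nabla$ which is $f\mapsto f(0)[h]$ modulo $p$. The functional $\tau$ of \eqref{eq:tau} kills the image of $\nabla$, so $[u^{N_k-1}]\neq0$ in the cokernel modulo $p$. All the claims follow.
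\end{proof}

\begin{lemma}\label{lem:eigen}
Let $w$ be an integer with $v=v_p(w)<k$, and with $v\geq1$ if $p=2$. Suppose that $v_p(w_j-w)\geq v+k-j$ for all $j<k$. Then all exponents of $G_k$ are at least $v+\eps$. Every element of $G_k[p]$ has the form $y/p$, where
\[ y\in JM_k,\qquad Ty=p^{v+\eps}(\eta+\beta)y. \]
Here $\eta\in\bZ_p^\times$, and $\beta\in R_k$ is divisible by $u^{p^{k-1}}$ modulo $p$.
\end{lemma}

\begin{proof}
Let $P=M_k\cap\bigoplus_j\bQ_p\omega_j$, a direct summand of $M_k$ of rank $k$. The operator $T$ multiplies $\omega_j$ by $\chi^w-1$ plus an element of $p^{v+\eps+k-j}\bZ_p$. Let $1_j$ be the idempotent of $K_j$. For $j\geq1$, the element $p^{k-j}1_j$ is the product of $I_k/\Phi_j$ and an element of $O_j$ of order $p^j-N_j$. So it lies in $R_k$, and modulo $p$ it has order $N_k-N_j\geq p^{k-1}$. Also $p^k1_0\in pR_k$. Thus $T$ acts on $P$ as $p^{v+\eps}(\eta+\beta)$, with $\eta$ and $\beta$ as stated.

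The image of $P$ in $M_k/JM_k$ is cyclic. For odd $p$ this is clear, since $A/J=\bZ_p$. For $p=2$, the substitution $u\mapsto-u$ fixes $\Phi_0^{w_0}$ and all $\Phi_l$ with $l\geq1$. So $P$ consists of multiples of $\omega$ by even power series, and $u^2\equiv4\pmod J$.

Hence $P\cap JM_k$ contains a direct summand $P'$ of $P$ of rank $k-1$. The map $y\mapsto y/p^{v+\eps}$ embeds $P'/p^{v+\eps}$ in $G_k$. Finally $v_p(n_k)=v<k$, so $G_k$ has rank $k-1$, and $P'/p$ maps onto $G_k[p]$.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $p=2$ and $k\geq2$, and let $w_0,\dots,w_{k-1}$ be odd. Define $r$ and $z$ as in Section \ref{s:step}, and suppose that $r\neq2^k$. Then $u^{N_k-r}\omega$ represents an element $\xi_k\in G_k[2]$, which has height $0$ if and only if $r\geq2^{k-1}$. Moreover $z=h_k\xi_k$, and $Vz$ is represented by $u^{N_{k+1}-r}\omega$.

In particular, $1$ is an exponent of $G_k$ whenever $w_0,\dots,w_{k-1}$ are odd.
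\end{lemma}

\begin{proof}
The number $r$ is even, and $\mu=n_k+N_k-r$ is divisible by $2^k$. We have $\Phi_j\equiv u^{2^j}+2\pmod4$ for $j\geq1$. So $y=u^{N_k-r}\omega$ is $u^\mu(1+2\theta)$ modulo $4$, where $\theta=\sum_{1\leq j<k}u^{-2^j}$. Since $\gamma(u)/u\in1+(4,u^2)$, we get
\[ \gamma(y)/y\equiv1+2T\theta\pmod{(4,\,2u^{2^k},\,u^{2^{k+1}})}. \]
Now $J\equiv u^2\pmod 4$, $N_k-r\geq1$ and $u^{N_k}\in2R_k$. So the error term contributes an element of $4JM_k$ to $Ty$. Thus $Ty\in2JM_k$, and in the target of \eqref{eq:window} we have $Ty/2=u^\mu T\theta=T(u^\mu\theta)$.

The element $\xi_k$ is divisible by $2$ exactly when $Ty/2$ lies in the image of \eqref{eq:window}. The order of $u^\mu\theta$ is $\mu-2^{k-1}$. If $r<2^{k-1}$, this is at least $n_k$, and $Ty/2$ lies in the image. If $r\geq2^{k-1}$, it is less than $n_k$. Then \eqref{eq:sen} gives, for every $f\in u^{n_k}\bF_2[[u]]$,
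\[ \ord T(u^\mu\theta-f)\leq\mu+2^{k-1}<n_k+2+N_k. \]
So $Ty/2$ does not lie in the image.

We have $E=I_kh\omega$ with $h=2^l\prod_{j<k}\Phi_j^{-w_j-1}$. In $O_k$ we have $2=\Phi_{k-1}^2$, and $\Phi_j^2\in u^{2^{j+1}}(1+2O_k)$ for $j<k$. So $h\equiv u^{2^k-r}\pmod2$, which gives the statements about $z$. For the last claim, one of $r$ and $r^*$ lies in $[2^{k-1},2^k-2]$, and $G_k\cong G_k^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} and Theorem \ref{thm:TR}]
By Theorem \ref{thm:model}, we must compute $G_s$ for the weights $w_j=w-p^{s-1-j}d$, where $d=0$ gives Theorem \ref{thm:TR}. We have
\[ n_k=wN_k-kp^{s-1}d,\qquad G_1\cong\bZ/p^{v_0}. \]
We use induction on the level $k$. When convenient we change the signs of all the weights, which is harmless by Lemma \ref{lem:dual}.

\medskip\noindent\emph{Step 1: the case $d\neq0$ and $e\leq0$.}
Here $v_0\geq s-1$, and $v_j=s-1-j$ for $j\geq1$. Every $n_k$ is divisible by $p^{s-1}$. For $2\leq k\leq s$, we have $\kappa_k=1$ exactly when $p^s\mid n_k$. Two consecutive numbers $n_k$ and $n_{k+1}$, with $k\geq1$, are never both divisible by $p^s$.

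Let $1\leq k<s$. Then $G_k$ has rank $k$. The group $G_{k+1}$ has $k+1$ exponents, all at least $v_k$, and $v_k$ occurs among them $1-\kappa_{k+1}$ times. This is Lemma \ref{lem:divisible} if $v_k\geq1$, and Lemma \ref{lem:rank} if $v_k=0$, where we allow the exponent $0$. We claim that the exponents of $G_k$ are
\[ k-1-j+v_j+\kappa_{j+1}-\kappa_{j+2}\qquad(0\leq j<k), \]
with $\kappa_{k+1}$ read as $0$.

The two exponents of $G_2$ have sum $v_0+v_1+1$. If $\kappa_2=0$, they are $v_1$ and $v_0+1$. If $\kappa_2=1$, then $v_0=v_1+1$, and both equal $v_1+1$. For $k\geq2$ apply \eqref{eq:count} with $c=v_k+2$.
\begin{itemize}
\item If $\kappa_k=0$, the only small exponent is $v_k+1$. The two new ones have sum $2v_k+2$, so they are $v_k+\kappa_{k+1}$ and $v_k+2-\kappa_{k+1}$.
\item If $\kappa_k=1$, there are two small exponents, both $v_k+2$, and $\kappa_{k+1}=0$. The three new ones are at most $v_k+3$, have sum $3v_k+6$, and include $v_k$. So they are $v_k$, $v_k+3$ and $v_k+3$.
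\end{itemize}
This proves the claim, and with it case (1) of Theorem \ref{thm:main}.

\medskip
From now on, either $d\neq0$ and $e\geq1$, or $d=0$, in which case we set $e=s$. Then $v_p(n_k)=v$ for all $k\geq1$. We have $v_j=v$ for $j<e$, and $v_j=s-1-j<v$ for $j>e$. If $d\neq0$, then $v_e\geq v$, with strict inequality for $p=2$. Lemma \ref{lem:eigen} applies for $v<k\leq e$, except when $p=2$ and $v=0$.

\medskip\noindent\emph{Step 2: the levels $k\leq v+1$.}
We claim that the exponents of $G_k$ are $v+1-k$, omitted if zero, and $k-j+v_j+1$ for $1\leq j<k$.

Let $k\leq v$ with $k<s$, and put $f=v+1-k$. Then $v_j\geq f$ for all $j\leq k$, the elements $z$ and $z^*$ have depth $N_k$, and $b=v_k+2$. By Lemma \ref{lem:divisible}, the least exponent of $G_k$ is $f$, it occurs once, and $z$ and $z^*$ have height $f-1$. Write $z=p^{f-1}x$. Then $G_k[p^f]\subset\langle x\rangle+pG_k$, and $z^*$ does not vanish on $G_k[p^f]$. So $z^*(x)\neq0$, and Corollary \ref{cor:cases}(3) gives the claim for $k+1$.

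\medskip\noindent\emph{Step 3: the levels $v+1\leq k\leq e$.}
We claim that the exponents $f_j^{(k)}$ of $G_k$, for $1\leq j<k$, are $k-j+v+1$ if $j\leq v$ and $k-j+v$ if $j>v$. When $p=2$ and $v\geq1$, we must in addition subtract $1$ from $f_v^{(k)}$ and add $1$ to $f_{k-1}^{(k)}$.

For $k=v+1$ this is Step 2. For $k<e$ apply \eqref{eq:count} with $c=v+\eps$ and $\rho=k-1$. If there is no small exponent, the new one is $v+1$. The other cases are as follows.
\begin{itemize}
\item Let $p$ be odd. The small exponent is $v+1$. The two new ones are at most $v+2$ and have sum $2v+3$, so they are $v+1$ and $v+2$.
\item Let $p=2$ and $v=0$. For $k=2$ the new exponents are $1$ and $2$. For $k\geq3$ there are three, which are at most $3$ and have sum $6$. By Lemma \ref{lem:odd} they are $1$, $2$ and $3$.
\item Let $p=2$ and $v\geq1$. By Lemma \ref{lem:eigen} the new exponents are at least $v+2$. For $k=v+1$ there are two, with sum $2v+4$. For $k\geq v+2$ there are three, with sum $3v+7$. So they are $v+2,v+2$ or $v+2,v+2,v+3$.
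\end{itemize}
This proves the claim. Steps 2 and 3 prove Theorem \ref{thm:TR}, and we assume $d\neq0$ from now on.

\medskip\noindent\emph{Step 4: from $G_e$ to $G_{e+1}$, when $e>v$.}
We show that the exponents of $G_{e+1}$ are the numbers $f_j-(s-1-e)$ for $1\leq j\leq e$, with $f_j$ as in Theorem \ref{thm:main}(2). Since $n_e\equiv wN_e\pmod{p^e}$, the number $a$ of the theorem is that of Section \ref{s:step} for $k=e$, and $a\neq0$. If $z=z^*=0$, then Corollary \ref{cor:cases}(1) applies, and there is no correction. Otherwise we choose signs as in the table.

\smallskip
(a) Let $p$ be odd and $a<N_e$. Then $z^*=0$, the depth of $z$ is $r=N_e-a$, and $N_t\leq r<N_{t+1}$. By Corollary \ref{cor:cases}(2), it suffices to show that $z$ has height $f_t^{(e)}-1$. For $k\leq e$ with $N_k\geq r$, write $z=V^{e-k}z_k$ with $z_k\in G_k[p]$. Since $r\equiv N_v\pmod{p^v}$ and $r\not\equiv N_{v+1}\pmod{p^{v+1}}$, either $t=v$ and $r=N_v$, or $t>v$ and $r>N_t$.

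In the first case $z_v$ has height $0$, by Lemma \ref{lem:divisible}. All exponents of $G_{v+1}$ are at least $v+2$, so Corollary \ref{cor:raise}(1) shows that $z_{v+1}$ has height exactly $v+1$. By the same corollary each further application of $V$ adds $1$ to the height. So $z$ has height $e=f_v^{(e)}-1$.

In the second case we claim that $z_{t+1}$ has height $v$ and that, if $t+2\leq e$, the height of $z_{t+2}$ is greater than $v$. Corollary \ref{cor:raise}(1) then shows that $z$ has height $v+e-t-1=f_t^{(e)}-1$.

To prove the claim, we first describe $z$. In $O_e$ we have $\Phi_j\in u^{p^j}(1+u^{p^{e-1}}O_e)$ for $j<e$. Write $\varphi(u)=u^p+p\psi$, where $\psi$ is a unit. Then $p=-\Phi_{e-1}^p/\varphi^{e-1}(\psi)$ in $O_e$, so $p\in\bZ_p^\times u^{p^e}(1+u^{p^{e-1}}O_e)$. Applying this to $E$, we see that $z_k$ is represented in \eqref{eq:window}, up to a scalar, by
\[ u^\mu\bigl(1+O(u^{p^{e-1}})\bigr),\qquad\text{where }\mu=n_k+N_k-r\equiv0\pmod{p^k}. \]
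Let $k=t+1$ or $k=t+2$. Choose $y$ for $z_k$ as in Lemma \ref{lem:eigen}, and let $g=Ty/p^{v+1}$. Then $z_k=p^v[g]$ in $JM_k/TM_k$. As all exponents are at least $v+1$, the height of $z_k$ exceeds $v$ exactly when $g$ lies in the image of \eqref{eq:window}. Put $f=u^{\mu-p^{k-1}}$. Both $g$ and $Tf$ are nonzero multiples of $u^\mu$ modulo $u^{\mu+\min(r,p^{k-1})}$. After scaling, we may assume that they agree modulo this power of $u$.

Let $k=t+1$. Then $\ord f<n_k$, because $r>N_t$. If $g=Tf'$ in \eqref{eq:window}, then
\[ \ord T(f-f')\geq\mu+\min(r,p^t)>\mu+N_t=\ord f+\iota(\ord f). \]
This contradicts \eqref{eq:sen}, so $z_{t+1}$ has height $v$.

Let $k=t+2$. Then $\ord f\geq n_k$ and $r<p^{k-1}$. So $g-Tf$ is a multiple of the top monomial $u^{n_k+N_k}$. By \eqref{eq:tau}, this monomial pairs trivially with all elements of depth less than $N_k$, and hence with $G_k^*[p]$ by Lemma \ref{lem:rank}. So it lies in the image of \eqref{eq:window}, and so does $g$. This proves the claim.

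\smallskip
(b) Let $p=2$, $v=0$ and $e\geq2$. The exponents of $G_e$ are $1,\dots,e-1$. If $a=1$, then $z$ has height $0$ by Lemma \ref{lem:odd}, and Corollary \ref{cor:cases}(2) gives the shift from $e-1$.

Suppose that $a>1$. Then $r=a-1$ satisfies $2^t\leq r\leq2^{t+1}-2$, with $1\leq t\leq e-2$. Also $r^*\geq2^{e-1}$, so $z^*$ has height $0$. Corollary \ref{cor:cases}(4) gives the two shifts, once we show that $z$ has height $e-1-t$.

At every level $t<k\leq e$ the number $r$ is the same. Write $z_k$ and $z_k^*$ for the elements $z$ and $z^*$ of level $k$. By Lemma \ref{lem:odd}, $z_k$ has the same height as $\xi_k$, and $Vz_k=\xi_{k+1}$ for $k<e$. For $k<e$, Proposition \ref{prop:step} gives
\[ 4G_{k+1}=V\{2x+z_k^*(x)z_k : x\in G_k\}. \]

Let $k=t+1$. By Lemma \ref{lem:odd}, $z_k$ has height $0$ and $z_k^*\in2G_k^*$. An equation $z_k=2x+z_k^*(x)z_k$ would force $z_k^*(x)\neq0$ and $2x=0$, which is impossible. So $\xi_{t+2}$ has height at most $1$, and by Lemma \ref{lem:odd} exactly $1$.

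Let $k=t+2<e$. Now $z_k^*$ has height $0$, so we can write $z_k=2x$ with $z_k^*(x)=0$. Hence $\xi_{t+3}\in4G_{t+3}$. By Corollary \ref{cor:raise}(1) its height is exactly $2$, and from there on the height grows by $1$ at each level. So $z$ has height $e-1-t$.

\smallskip
(c) Let $p=2$ and $v\geq1$. Then $a>1$, so $r+r^*=N_e-1$ and $b=v_e+3$. All exponents of $G_e$ are at least $f=v+2$, and $f\leq b-2$. Choose $y$ for $z$ as in Lemma \ref{lem:eigen}, and let $x$ be the class of $g=(\eta+\beta)y$ in $JM_e/TM_e$. Then $z=2^{f-1}x$.

Write $g=Jg_0\omega$, and represent $z^*$ by $g^*\omega^{-1}$. Modulo $2$, the orders of $g_0$ and $g^*$ are $N_e-r-2$ and $N_e-r^*$, with sum $N_e-1$. So $z^*(x)\neq0$ by \eqref{eq:tau}. By Corollary \ref{cor:cases}(3), the exponent $f_{e-1}^{(e)}=v+2$ is replaced by $v+1$ and $v_e+3$, and the others are raised. Together with Step 3, this is the stated correction.

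\medskip\noindent\emph{Step 5: the levels $\max(e,v)<k<s$.}
We claim that all exponents of $G_k$ are at least $v_k+2$, and that $G_{k+1}$ is obtained by raising them and adding the exponent $v_k+1$. With Steps 2 and 4, this proves case (2) of Theorem \ref{thm:main}.

At the first of these levels the bound holds by Step 4 if $e>v$. If $e\leq v$, Step 2 gives the stronger bound $v_k+3$. The bound at level $k+1$ follows from the claim at level $k$, since $v_{k+1}=v_k-1$. Put $m=v_k+2$. By Lemma \ref{lem:rank} and \eqref{eq:length}, it suffices to show that $p^mG_{k+1}\cong p^{m-1}G_k$. For odd $p$ this is Corollary \ref{cor:raise}.

Let $p=2$. If all exponents of $G_k$ exceed $m$, the claim follows from \eqref{eq:count} with $c=m$. Otherwise all exponents of $G_{k-1}$ exceed $m$, by Step 3 if $k-1=e>v$ and by induction if not. We have $v\geq1$ and $a>1$, so we may assume that $r\leq N_{k-1}$. Then $z\in V(G_{k-1}[2])$, and therefore $z=2^mx_1$ for some $x_1\in G_k$. As $b=m+1$, Proposition \ref{prop:step} shows that $2^mG_{k+1}$ is isomorphic to the group of elements
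\[ 2^{m-1}x+z^*(x)z=2^{m-1}(x+2z^*(x)x_1),\qquad x\in G_k. \]
These form a subgroup of $2^{m-1}G_k$ which maps onto $2^{m-1}G_k/2^mG_k$. So they form all of $2^{m-1}G_k$.
\end{proof}

By \eqref{eq:K}, Theorem \ref{thm:main} follows.

\section{Low-dimensional calculations}\label{s:low}

We end by evaluating the formula for $i\leq8$.

\begin{theorem}\label{thm:low}
Write $\widetilde K_n=\KK{n}$. Then $\widetilde K_1=\widetilde K_3=0$, and
\begin{align*}
\widetilde K_5&\cong\bZ/4,\\
\widetilde K_7&\cong(\bZ/2)^2\oplus\bZ/9,\\
\widetilde K_9&\cong(\bZ/2)^2\oplus\bZ/16\oplus(\bZ/3)^2,\\
\widetilde K_{11}&\cong\bZ/2\oplus\bZ/32\oplus(\bZ/3)^2\oplus\bZ/25,\\
\widetilde K_{13}&\cong(\bZ/2)^2\oplus(\bZ/8)^2\oplus(\bZ/3)^2\oplus\bZ/9\oplus(\bZ/5)^2,\\
\widetilde K_{15}&\cong(\bZ/2)^2\oplus(\bZ/8)^2\oplus(\bZ/3)^2\oplus\bZ/9\oplus(\bZ/5)^2\oplus\bZ/49,\\
\widetilde K_{17}&\cong(\bZ/2)^2\oplus(\bZ/4)^2\oplus\bZ/8\oplus\bZ/32\oplus(\bZ/9)^2\oplus(\bZ/5)^2\oplus(\bZ/7)^2.
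\end{align*}
\end{theorem}

\begin{proof}
The table lists the nonzero groups $H(p,d)$. Each entry gives $d$ and then the exponents.
\[
\begin{array}{c|l|l|l|l}
i&p=2&p=3&p=5&p=7\\ \hline
2&1(2)&&&\\
3&1(1,1)&1(2)&&\\
4&1(1,4),\ 3(1)&1(1),\ 2(1)&&\\
5&1(1,5)&1(1,1)&1(2)&\\
6&1(1,3),\ 3(3),\ 5(1)&1(2),\ 2(1),\ 4(1)&1(1),\ 2(1)&\\
7&1(3,3),\ 3(1,1)&1(1),\ 2(2),\ 5(1)&1(1),\ 3(1)&1(2)\\
8&1(1,3,5),\ 3(2),\ 5(2),\ 7(1)&1(2),\ 2(2)&1(1),\ 4(1)&1(1),\ 2(1)
\end{array}
\]
For example, take $i=4$, $p=2$ and $d=1$. Then $s=3$, $v=0$, $e=2$ and $a=1$. The initial values are $(f_1,f_2)=(2,3)$, and the shift from $1$ turns them into $(1,4)$.
\end{proof}

The rows $i=4$ and $i=6$ prove Conjectures 4.3, 4.4 and 4.5 of \cite{AG}. The other groups agree with \cite[Theorem 4.1]{AG} wherever that theorem applies, with one exception. There the $3$-primary part of $\widetilde K_{11}$, which is that of $\TR^2_{11-\lambda_3}(\bZ;3)$, is given as $\bZ/9$, whereas we find $(\bZ/3)^2$.

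Our value can be checked independently against \cite[Theorem 2.3]{AGH}. For $w>\dim_\bC\lambda$, that theorem says that the $p$-primary part of $\TR^s_{2w-1-\lambda}(\bZ;p)$ has $s$ summands exactly when
\[ w\equiv(1-p)\sum_{j\geq0}p^j\dim_\bC\lambda^{C_{p^j}}\pmod{p^s}. \]
In the case at hand this reads $6\equiv-12\pmod9$, which holds.

\end{document}
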